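\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\rr}{\mathfrak r}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Minimality of arbitrary matrix groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

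\begin{abstract}
We characterize the minimal subgroups of $\GL(n,\F)$ for every local field $\F$. In characteristic zero, a closed subgroup is minimal if and only if its adjoint representation is proper. It need not be connected or algebraic. In positive characteristic, there is exactly one further obstruction. It is additive in nature and is carried by an abelian unipotent normal subgroup. We also determine the totally minimal subgroups in characteristic zero.

One of the tools is a criterion for the minimality of any second countable locally compact group, which extends Markov's criterion for countable discrete groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many classical matrix groups, such as $\SL(n,\R)$ and $\R\rtimes\R_+$, have a topology which cannot be weakened. Others, such as $\GL(n,\R)$ and $\R^n\rtimes\SL(n,\Z)$, do not. This paper explains where the dividing line lies. General background can be found in the survey \cite{DM}.

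Topological groups are assumed to be Hausdorff. A group $(G,\tau)$ is \emph{minimal} if no Hausdorff group topology on $G$ is strictly coarser than $\tau$. It is \emph{totally minimal} if $G/N$ is minimal for each closed normal subgroup $N$. A subgroup $M$ is \emph{relatively minimal} in $G$ if all coarser Hausdorff group topologies agree with $\tau$ on $M$.

Throughout, $\F$ is a local field, that is, a non-discrete locally compact field. If $\operatorname{char}\F=0$, then $\F$ is a finite extension of $k=\R$ or $k=\Q_p$. In this case, a closed subgroup $G$ of $\GL(n,\F)$ is a Lie group over $k$, and $\g$ denotes its Lie algebra.

\subsection{Main results}

The following is the leading question of Megrelishvili and Shlossberg \cite[Question 1.1]{MS}.

\begin{question}\label{q:main}
Which subgroups of $\GL(n,\F)$ are minimal, and which are totally minimal?
\end{question}

We answer the first part for all local fields, and the second part in characteristic zero. The classical criteria for dense subgroups (Fact \ref{f:crit}) reduce both parts to closed subgroups. This reduction also covers matrix groups over subfields of $\F$.

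\begin{definition}\label{d:main}
Let $G$ be a locally compact group.
\begin{enumerate}
\item $G$ has \emph{proper conjugation} if, for every identity neighborhood $V$ and every compact set $C$, the set
$\{g\in G: gVg^{-1}\cup g^{-1}Vg\subseteq C\}$
is relatively compact.
\item A closed subgroup $M$ is \emph{returning} in $G$ if there are $r\in\N$ and compact sets $K\subseteq G$ and $C\subseteq G\setminus\{1\}$ with the following property. For every $m\in M$ outside some compact set, $C$ contains a product of at most $r$ elements of the form $am^{\pm1}a^{-1}$, $a\in K$.
\end{enumerate}
\end{definition}

If $M$ is abelian and normal, then (2) concerns only the $G$-module $M$. It asks that some sum $\pm a_1m\pm\dots\pm a_sm$, with $s\le r$ and $a_i\in K$, lie in $C$.

\begin{theorem}\label{t:main}
Let $G$ be a closed subgroup of $\GL(n,\F)$.
\begin{enumerate}
\item If $\operatorname{char}\F=0$, then $G$ is minimal if and only if $\Ad\colon G\to\GL(\g)$ is proper, that is, has compact kernel and closed image.
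\item In every characteristic, $G$ is minimal if and only if it has proper conjugation and all its closed abelian normal subgroups consisting of unipotent matrices are returning.
\end{enumerate}
\end{theorem}

The second condition in (2) is redundant in characteristic zero, and also when $G$ is completely reducible. In general it cannot be omitted. The group $\F_p((t))\rtimes\overline{\langle 1+t\rangle}$ has proper conjugation and is not minimal (Example \ref{ex:thin}).

The necessity in Theorem \ref{t:main} rests on a result which involves no matrices.

\begin{theorem}\label{t:markov}
A second countable locally compact group is minimal if and only if it is returning in itself.
\end{theorem}

Theorem \ref{t:total} describes the totally minimal closed subgroups in characteristic zero. They are the groups built from compact groups, isotropic simple groups, and irreducible vector groups on which $\g$ acts non-trivially. Section \ref{s:app} contains applications. For instance, in any characteristic, a closed Zariski dense subgroup of a simple algebraic group is minimal precisely when it is not discrete.

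\subsection{Some known results}

For connected real Lie groups, the role of a compact center and a closed adjoint group goes back to Omori \cite{Om} and Goto \cite{Go}; see also Remus--Stoyanov \cite{RS}. The connected real case of Theorem \ref{t:main}(1) belongs to this line of work. Mayer \cite{May} characterized the totally minimal connected locally compact groups.

Bader and Gelander \cite{BG} proved total minimality for semisimple groups over all local fields. The groups $\SL(n,\F)$ and their triangular subgroups, also over subfields, are treated in \cite{MS,Sh}. The closest work is that of Bader and Leibtag \cite{BL}. For a connected linear algebraic group $\mathbf G$ in characteristic zero, they prove that $\mathbf G(\F)$ is minimal if and only if its center is compact. They also determine when all its continuous homomorphic images are closed. Theorems \ref{t:main} and \ref{t:total} remove the assumptions of connectedness and algebraicity.

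Several ideas below have earlier sources. Section \ref{s:markov} adapts Markov's construction of topologies on countable groups \cite{Mk}. For countable discrete linear groups, Proposition \ref{p:nec} follows from Markov's theorem and the Noetherian property of the Zariski topology (cf.\ \cite{Br}). Conjugating small elements into a compact set that misses $1$ is a familiar way of proving minimality; see, e.g., \cite[Section 2]{BL}. The digit estimate in Example \ref{ex:thin} is a version of the weight-retaining property of \cite{MCJ}.

\section{Preliminaries}

We write $[x,y]=xyx^{-1}y^{-1}$ and $[x,y_1,\dots,y_l]=[[x,y_1,\dots,y_{l-1}],y_l]$. The algebra $M_n(\F)$ carries an operator norm. For non-archimedean $\F$, we take the maximum of the absolute values of the entries. In characteristic zero we restrict scalars and assume that $\F=k$.

\subsection{Coarser topologies}

\begin{fact}[\cite{Ba,DP}]\label{f:crit}
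Let $G$ be a dense subgroup of a topological group $\overline G$.
\begin{enumerate}
\item $G$ is minimal if and only if $\overline G$ is minimal and $G\cap N\ne\{1\}$ for all closed normal subgroups $N\neq\{1\}$ of $\overline G$.
\item $G$ is totally minimal if and only if $\overline G$ is totally minimal and $G\cap N$ is dense in $N$ for all closed normal subgroups $N$ of $\overline G$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[5.25, 5.29]{HR}}]\label{f:lc}
An extension of a locally compact group by a locally compact group is locally compact. A continuous homomorphism of a $\sigma$-compact locally compact group onto a locally compact group is open.
\end{fact}

Let $(G,\tau)$ be locally compact, and let $\sigma\subseteq\tau$ be a Hausdorff group topology. Topological terms refer to $\tau$ unless $\sigma$ is mentioned. A net is \emph{null} if it $\sigma$-converges to $1$. It \emph{tends to $\infty$} if it eventually leaves every compact set. Compact sets are $\sigma$-closed, and the two topologies agree on them. This gives the following.

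\begin{lemma}\label{l:null}
A net which $\sigma$-converges to $g$ either converges to $g$ or has a subnet tending to $\infty$. In particular, $\sigma$ and $\tau$ differ on a closed subgroup $M$ if and only if $M$ contains a null net tending to $\infty$.
\end{lemma}

\begin{lemma}\label{l:ret}
A returning subgroup is relatively minimal.
\end{lemma}
\begin{proof}
Let $(m_\alpha)$ be a null net in the subgroup which tends to $\infty$. Consider the products from Definition \ref{d:main}(2). Along a subnet, their length and signs are constant and the conjugating elements converge. The products then form a null net in the $\sigma$-closed set $C$. This is impossible, as $1\notin C$.
\end{proof}

\subsection{The local algebra}

Let $G$ be closed in $\GL(n,\F)$. Among the linear spans of identity neighborhoods of $G$, there is a least one, $A\subseteq M_n(\F)$. Every small neighborhood spans $A$. Hence $A$ is a unital subalgebra, it is invariant under conjugation by $G$, and $G\cap A$ is an open subgroup. Define
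\[
\rho\colon G\to\GL(A),\qquad \rho(g)X=gXg^{-1}.
\]

\begin{lemma}\label{l:rho}
$G$ has proper conjugation if and only if $\rho$ is proper. In characteristic zero, this holds if and only if $\Ad$ is proper.
\end{lemma}
\begin{proof}
A set of invertible matrices is relatively compact in the general linear group precisely when it is bounded together with its set of inverses. Let $V$ be a compact symmetric neighborhood spanning $A$, and let $S\subseteq G$. Then $\rho(S)$ is bounded if and only if $\bigcup_{g\in S}gVg^{-1}$ is bounded, that is, relatively compact in $G$. This proves the first assertion.

In characteristic zero, the series for $\exp$ and $\log$ show that $A$ is the unital algebra generated by $\g$. So $\rho(S)$ is bounded if and only if $\Ad(S)$ is.
\end{proof}

\section{Minimality of locally compact groups}\label{s:markov}

Call a subset of $G$ \emph{elementary} if it has the form
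\[
E=\{g\in G: 1\in A_0g^{\varepsilon_1}A_1\cdots g^{\varepsilon_r}A_r\},
\]
where the $A_i$ are compact and $\varepsilon_i=\pm1$. For discrete $G$, these are finite unions of Markov's elementary algebraic sets.

\begin{proof}[Proof of Theorem \ref{t:markov}]
Sufficiency is Lemma \ref{l:ret}. Assume that $G$ is not returning in itself.

Let $E$ be as above, with $1\notin E$. Then the compact set $(A_0\cdots A_r)^{-1}$ does not contain $1$. If $a_0g^{\varepsilon_1}a_1\cdots g^{\varepsilon_r}a_r=1$ and $q_i=a_0\cdots a_{i-1}$, then
\[
\prod_{i=1}^r q_ig^{\varepsilon_i}q_i^{-1}=(a_0\cdots a_r)^{-1}.
\]
Our assumption therefore implies:
\begin{itemize}
\item[$(*)$] $G$ is not the union of a compact set and finitely many elementary sets which do not contain $1$.
\end{itemize}

Choose a dense sequence $(c_j)$ in $G$, compact sets $C_j$ with union $G\setminus\{1\}$, and compact sets $K_j$ whose interiors increase to $G$. For $W\subseteq G$, put
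\[
\Phi_j(W)=WW\cup c_1Wc_1^{-1}\cup\dots\cup c_jWc_j^{-1}.
\]
For each $l$, we construct compact symmetric identity neighborhoods $W_{1,l},\dots,W_{l,l}$ such that
\begin{itemize}
\item[(a)] $W_{j,l-1}\cup\Phi_j(W_{j+1,l})\subseteq W_{j,l}$ for $j<l$;
\item[(b)] $W_{j,l}\cap C_j=\emptyset$ for $j\le l$, and $W_{l,l}\not\subseteq K_l$.
\end{itemize}

Suppose that stage $l\ge0$ is done. For a compact symmetric set $S\ni1$, define
\[
T_{l+1}(S)=S,\qquad T_j(S)=W_{j,l}\cup\Phi_j(T_{j+1}(S))\quad(j=l,\dots,1).
\]
Each $T_j(S)$ is a finite union of products whose factors are $S$ or fixed compact sets. By (a), $T_j(\{1\})=W_{j,l}$ for $j\le l$. So, by (b) and compactness, there is a compact symmetric neighborhood $V$ with $T_j(V)\cap C_j=\emptyset$ for all $j\le l+1$.

Consider the set of all $g$ such that $T_j(V\cup\{g,g^{-1}\})$ meets $C_j$ for some $j\le l+1$. Expanding the products shows that it is a finite union of elementary sets. It does not contain $1$. By $(*)$, we may choose $g$ outside this set and outside $K_{l+1}$. The sets $W_{j,l+1}=T_j(V\cup\{g,g^{-1}\})$ complete the next stage.

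Let $W_j=\bigcup_{l\ge j}W_{j,l}$. These are symmetric identity neighborhoods with $\Phi_j(W_{j+1})\subseteq W_j$ and $\bigcap_jW_j=\{1\}$. Given $g\in G$ and $j$, write $g=vc_i$ with $v\in W_{j+2}$. For $m\ge\max(i,j+2)$ we get
\[
gW_{m+1}g^{-1}\subseteq vW_mv^{-1}\subseteq W_{j+2}W_{j+2}W_{j+2}\subseteq W_j.
\]
Thus the $W_j$ form a base at $1$ for a coarser Hausdorff group topology. It is strictly coarser because, by (b), no $W_j$ is relatively compact.
\end{proof}

\section{Minimality and proper conjugation}

\subsection{Necessity in every characteristic}

We use the product of ultrafilters on the abstract group $G$. By definition, $Y\in\U\mathcal V$ if and only if $\{g:g^{-1}Y\in\mathcal V\}\in\U$. For maps $f$ into a compact space,
\[
\lim_{\U\mathcal V}f=\lim_{g\to\U}\ \lim_{h\to\mathcal V}f(gh).
\]
By the Ellis--Numakura lemma, every non-empty closed subsemigroup of the space of ultrafilters contains an idempotent \cite[Theorem 2.5 and Chapter 4]{HS}.

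A \emph{regular} function on a subset of $\GL(n,\F)$ is a polynomial in the entries and $\det^{-1}$. The zero sets of such functions define the Zariski topology, which is Noetherian.

\begin{proposition}\label{p:nec}
A minimal closed subgroup $G$ of $\GL(n,\F)$ has proper conjugation.
\end{proposition}

\begin{proof}
Suppose that $\rho$ is not proper. Choose $g_j\to\infty$ such that $\rho(g_j)$ converges in $\GL(A)$. If $l_j$ grows fast enough, then $h_j=g_j^{-1}g_{l_j}$ satisfies $h_j\to\infty$ and $\rho(h_j)\to1$. Hence the ultrafilters along which $g\to\infty$ and $\rho(g)\to1$ form a non-empty closed semigroup. Let $\U$ be an idempotent in it.

Put $Z=G\cap A\cap\ker\rho$. This is a closed abelian normal subgroup. If $Z$ is not compact, the ultrafilters containing $Z$ form a non-empty closed subsemigroup of the semigroup above, and we choose $\U\ni Z$. ``Almost all'' refers to $\U$.

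\medskip
\noindent\textbf{Claim.}
\emph{Let $w(x)=\prod_{i=1}^sa_ix^{\varepsilon_i}a_i^{-1}$, where $a_i\in G$ and $\varepsilon_i=\pm1$. If $\lim_\U w=b\in G$, then $b=1$.}
\medskip

If $Z$ is not compact, then $w|_Z$ is a homomorphism. So $\U\U=\U$ gives $b^2=b$. From now on, let $Z$ be compact.

Let $X$ be the smallest Zariski closed subset of $G$ which belongs to $\U$. Every Zariski closed condition that holds almost everywhere holds on $X$. Since $X\in\U\U$, we have $g^{-1}X\in\U$, and hence $gX\subseteq X$, for almost all $g$. Therefore $gX\subseteq X$ for all $g\in X$. The chain $X\supseteq gX\supseteq g^2X\supseteq\cdots$ stabilizes, so $gX=X$. Thus $X$ is a subgroup.

The functions $h\mapsto w(gh)$ lie in a finite-dimensional space $\mathcal E$ of matrix-valued functions, and they depend regularly on $g$. The members of $\mathcal E$ having a limit in $M_n(\F)$ along $\U$ form a subspace $\mathcal E_0$, on which the limit is a linear map. Now $w$ is bounded on a member of $\U=\U\U$. So $h\mapsto w(gh)$ belongs to $\mathcal E_0$ for almost all $g$, and hence for all $g\in X$. It follows that
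\[
u(g)=\lim_{h\to\U}w(gh)\qquad(g\in X)
\]
is well defined and regular. The same argument applies to $x\mapsto w(x)^{-1}$. Thus $u(g)$ is invertible, and so $u(g)\in G$. Moreover,
\begin{equation}\label{e:u}
u(1)=b=\lim_\U u.
\end{equation}

Consider the regular function $z(g)=w(g)^{-1}u(g)$ on $X$. As $\rho\to1$ along $\U$, we have $\rho(u(g))=\rho(w(g))$. So $z(X)\subseteq\ker\rho$.

Since $G\cap A$ is open, $w(h)\in bA$ for almost all $h$. Hence $w(X)\subseteq bA$. In particular $1=w(1)\in bA$, so $bA=A$. Therefore $w$, $u$ and $z$ map $X$ into $A$. We conclude that $z(X)\subseteq Z$, and thus $z$ is bounded.

The right translates of $z$ span a finite-dimensional space of bounded functions on $X$. The group $X$ acts on this space by isometries of the supremum norm, so its image lies in a compact group. The limit of this representation along $\U$ is an idempotent of that group, and hence is the identity. Evaluating at $1$, we obtain $\lim_\U z=z(1)=b$. By \eqref{e:u},
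\[
b=\lim_\U u=\lim_\U wz=b^2.
\]
The Claim is proved.

\medskip
Now suppose that $G$ is minimal. Take $r,K,C$ as provided by Theorem \ref{t:markov}. There are $s\le r$ and signs $\varepsilon_i$ such that, for almost all $g$,
\[
\prod_{i=1}^sa_i(g)g^{\varepsilon_i}a_i(g)^{-1}\in C\qquad\text{for some }a_i(g)\in K.
\]
Let $a_i=\lim_\U a_i(g)$, and let $w$ be the corresponding word.

If $v(g)\to1$ in $G$ and $\rho(h(g))\to1$, then $h(g)v(g)h(g)^{-1}\to1$, because $v(g)\in A$ for almost all $g$. So we can move the factors $(a_i(g)a_i^{-1})^{\pm1}$ to the left and write the displayed product as $e(g)w(g)$, with $e(g)\to1$. Then $w$ has a limit in $C$, contradicting the Claim.
\end{proof}

\subsection{Characteristic zero}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
Necessity follows from Proposition \ref{p:nec} and Lemma \ref{l:rho}.

Suppose that $\Ad$ is proper and that $(g_\alpha)$ is a null net tending to $\infty$ for some coarser Hausdorff group topology. Passing to a subnet, and to inverses if needed, we may assume that $\|\Ad g_\alpha\|\to\infty$. Fix a small closed ball in $\g$ which $\exp$ maps injectively into $G$. By scaling, choose $X_\alpha\to0$ in $\g$ such that $\Ad(g_\alpha)X_\alpha$ stays in this ball and is bounded away from $0$. Then
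\[
g_\alpha\exp(X_\alpha)g_\alpha^{-1}=\exp(\Ad(g_\alpha)X_\alpha)
\]
is a null net in a compact subset of $G\setminus\{1\}$. This is impossible, so $G$ is minimal by Lemma \ref{l:null}.
\end{proof}

\section{Minimality in positive characteristic}

The necessity in Theorem \ref{t:main}(2) follows from Proposition \ref{p:nec} and Theorem \ref{t:markov}. In characteristic zero, sufficiency follows from part (1). By Lemma \ref{l:ret}, it remains to prove the following.

\begin{proposition}\label{p:pos}
Let $\operatorname{char}\F=p>0$, and let $(G,\tau)$ be a closed subgroup of $\GL(n,\F)$ with proper conjugation. If $\sigma\subsetneq\tau$ is a Hausdorff group topology, then $\sigma$ and $\tau$ differ on some closed abelian normal subgroup consisting of unipotent matrices.
\end{proposition}

We keep these assumptions until the end of the proof. Here $G$ need not be a Lie group. Sequences of iterated commutators will take the place of one-parameter subgroups.

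Let $H$ be the least among the Zariski closures in $G$ of open subgroups. It is an open normal subgroup, and each of its open subgroups is Zariski dense in it. Put
\[
V=\{g\in H:\|g-1\|<1\}.
\]
Fix a power $q\ge n$ of $p$. Then the $q$-th power of any matrix in $\GL(n,\F)$ is diagonalizable over the algebraic closure $\overline\F$, and unipotent matrices satisfy $x^q=1$. Conversely, a linear group of exponent dividing $q$ is unipotent, and hence is triangularizable by Kolchin's theorem.

For a closed normal subgroup $P$ of $G$, define
\[
B(P)=\{X\in M_n(\F): y_\alpha Xy_\alpha^{-1}\to X\text{ for every null net }(y_\alpha)\text{ in }P\}.
\]
This is a unital subalgebra, invariant under conjugation by $G$. By Lemma \ref{l:null}, if $g\in G\setminus B(P)$, then $y_\alpha gy_\alpha^{-1}\to\infty$ for some null net in $P$.

\subsection{Iterated commutators}

\begin{lemma}\label{l:escape}
If a null net $(y_\alpha)$ tends to $\infty$, then there is $v\in V$ such that a subnet of the null net $([y_\alpha,v])$ tends to $\infty$.
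\end{lemma}
\begin{proof}
Otherwise $y_\alpha vy_\alpha^{-1}\to v$ for every $v\in V$, by Lemma \ref{l:null}. Then $\rho(y_\alpha)\to1$, which contradicts the properness of $\rho$.
\end{proof}

\begin{lemma}\label{l:engel}
If $c\in V$ is diagonalizable over $\overline\F$, then $[h,c]\in B(G)$ for every $h\in H$.
\end{lemma}
\begin{proof}
The condition on $h$ is Zariski closed, so it suffices to consider $h$ close to $1$.

Let $\mathfrak c$ and $T$ be the kernel and the image of $X\mapsto X-cXc^{-1}$. Then $M_n(\F)=\mathfrak c\oplus T$ and $T\mathfrak c\subseteq T$. For a matrix $g$ near $1$ with $\mathfrak c$-component $z$, put $\pi(g)=gz^{-1}-1\in T$. For small $X\in T$, put
\[
\xi(X)=[1+X,c],\qquad \psi(X)=\pi(\xi(X)).
\]
Since $z$ commutes with $c$, we have $[g,c]=\xi(\pi(g))$.

The map $\psi$ is analytic and fixes $0$. Its derivative at $0$ is $X\mapsto X-cXc^{-1}$. This operator is invertible on $T$ and has norm at most $\|c-1\|<1$. So $\psi$ is a contraction near $0$, and it has a local analytic inverse \cite[Part II, Chapter II]{Se}.

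The ring $\mathcal R$ of germs at $0$ of analytic functions on $T$ is Noetherian \cite[(45.5)]{Na}. Let $\eta=\xi-1\in M_n(\mathcal R)$. The submodules generated by $\eta,\eta\circ\psi^{-1},\dots,\eta\circ\psi^{-m}$ stabilize. So, for some $N\geq1$, the germ $\eta\circ\psi^{-N}$ is an $\mathcal R$-linear combination of the preceding ones. Composing with $\psi^N$ gives
\[
\eta=\sum_{i=1}^Nf_i\cdot(\eta\circ\psi^i),\qquad f_i\in\mathcal R.
\]
Choose a ball around $0$ on which this identity holds, $\psi$ is a contraction, and $|f_i|\le b$ for some constant $b>1$.

For $h\in H$ close to $1$, set $v_m=\xi(\psi^m(\pi(h)))$. Then $v_0=[h,c]$ and $v_{m+1}=[v_m,c]$, so $v_m\in G$. Also $v_m\to1$, and
\begin{equation}\label{e:rec}
v_m-1=\sum_{i=1}^Nf_{i,m}(v_{m+i}-1),\qquad f_{i,m}\in\F,\quad |f_{i,m}|\le b.
\end{equation}

Suppose that $v_0\notin B(G)$. Take a null net with $y_\alpha v_0y_\alpha^{-1}\to\infty$, and put
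\[
s_\alpha(m)=\sup_{j\ge m}\|y_\alpha v_jy_\alpha^{-1}-1\|.
\]
For fixed $\alpha$, we have $s_\alpha(m)\to0$. By \eqref{e:rec}, $s_\alpha(m)\le b\,s_\alpha(m+1)$. Also $s_\alpha(0)\to\infty$, since the determinant of $y_\alpha v_0y_\alpha^{-1}$ is fixed.

Let $m_\alpha$ be the least $m$ with $s_\alpha(m)\le1/2$. Then $m_\alpha\to\infty$, and eventually $s_\alpha(m_\alpha)>1/(2b)$. So there are $j_\alpha\ge m_\alpha$ with
\[
1/(2b)\le\|y_\alpha v_{j_\alpha}y_\alpha^{-1}-1\|\le1/2.
\]
As $v_{j_\alpha}\to1$, this is a null net in a compact subset of $G\setminus\{1\}$, a contradiction.
\end{proof}

From now on, $P=H\cap B(G)$. It is a Zariski closed normal subgroup of $G$.

\begin{lemma}\label{l:P}
$P$ contains a null net tending to $\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:engel}, $[h,v^q]\in P$ for $h\in H$ and $v\in V$. Let $\mathbf H$ and $\mathbf P$ be the Zariski closures of $H$ and $P$ in $\GL(n,\overline\F)$. By density, all $q$-th powers in $\mathbf H/\mathbf P$ are central. The quotient of $\mathbf H/\mathbf P$ by its center is a linear group of exponent dividing $q$, so it is nilpotent. Since $H\cap\mathbf P=P$, the group $H/P$ is nilpotent.

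As $\sigma\ne\tau$, some null net in $G$ tends to $\infty$. One application of Lemma \ref{l:escape} gives such a net in $H$. Finitely many further applications give one in $P$.
\end{proof}

\subsection{Passing to an abelian normal subgroup}

Put $B=B(P)$, so that $P\subseteq B(G)\subseteq B$. Let $Z$ be the center of $B$, let $\rr$ be the nilradical of $Z$, and let $D=Z^\times$. All of these are invariant under $G$.

The algebra $Z/\rr$ is a finite product of finite field extensions of $\F$, so it has finitely many $\F$-automorphisms. The kernel of the action of $G$ on it is therefore open and Zariski closed. Hence $H$ acts trivially on $Z/\rr$.

We will use two identities. The first is
\begin{equation}\label{e:comm}
[uz,g]=[u,g][z,g]\qquad(u\in B^\times,\ z\in D,\ g\in G).
\end{equation}
The second holds for $X\in\rr^i$, $i\geq1$, and $g\in G$:
\begin{equation}\label{e:layer}
[1+X,g]\equiv1+X-gXg^{-1}\pmod{\rr^{i+1}}.
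\end{equation}

\begin{lemma}\label{l:uz}
Every null net in $P$ can eventually be written as $y_\alpha=u_\alpha z_\alpha$, where $z_\alpha\in D$ and $u_\alpha\to1$ in $B^\times$.
\end{lemma}
\begin{proof}
Define linear maps $L_\alpha,L\colon B\to\operatorname{End}_\F(B)$ by
\[
L_\alpha(u)X=uX-(y_\alpha Xy_\alpha^{-1})u,\qquad L(u)X=uX-Xu.
\]
Then $L_\alpha\to L$, $\ker L=Z$ and $\ker L_\alpha=y_\alpha Z$. In particular, all these maps have the same rank.

Let $W$ be a linear complement of $Z$ in $B$. Eventually $L_\alpha|_W$ is uniformly bounded below and maps $W$ onto $L_\alpha(B)$. Since $L_\alpha(1)\to0$, there are $w_\alpha\to0$ in $W$ with $L_\alpha(w_\alpha)=L_\alpha(1)$. Take $u_\alpha=1-w_\alpha\in y_\alpha Z$.
\end{proof}

\begin{lemma}\label{l:c}
There is $v\in V$ with $v^q\notin B$.
\end{lemma}
\begin{proof}
Otherwise $V$ acts on $Z$ through a group of exponent dividing $q$, and hence unipotently. We have $[D,V]\subseteq1+\rr$. So, by \eqref{e:layer} and Kolchin's theorem, there is $l$ such that $[z,v_1,\dots,v_l]=1$ for all $z\in D$ and $v_i\in V$.

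Take a net $(y_\alpha)$ from Lemma \ref{l:P}. By Lemma \ref{l:escape}, $[y_\alpha,v_1,\dots,v_l]\to\infty$ along a subnet, for suitable $v_i\in V$. But Lemma \ref{l:uz} and \eqref{e:comm} give
\[
[y_\alpha,v_1,\dots,v_l]=[u_\alpha,v_1,\dots,v_l]\to1.\qedhere
\]
\end{proof}

Fix $c=v^q\notin B$ as in Lemma \ref{l:c}. Let $\gamma$ denote conjugation by $c$ on $Z$. Define
\[
\varphi\colon D\to D,\qquad\varphi(z)=[z,c]=z\gamma(z)^{-1}.
\]
This is a continuous endomorphism. Put $E=\varphi(D)\subseteq1+\rr$ and $K=\{z\in E:\|z-1\|<1\}$.

\begin{lemma}\label{l:E}
$E$ is closed, and $\varphi|_E$ is a topological automorphism of $E$. The subgroup $K$ is compact and open in $E$, and $\varphi(K)\subseteq K$. Every element of $E$ is mapped into $K$ by some power of $\varphi$.
\end{lemma}
\begin{proof}
Let $D_0=\ker\varphi$. Since $\gamma$ is diagonalizable over $\overline\F$, every invariant subquotient of $Z$ is the direct sum of the kernel and the image of $1-\gamma$, and its fixed vectors lift to fixed vectors. In particular, $D=D_0(1+\rr)$.

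For $X\in\rr^i$, write $X=X_0+(1-\gamma)Y$, where $X_0,Y\in\rr^i$ and $\gamma X_0=X_0$. By \eqref{e:layer},
\[
1+X\in(1+X_0)\,\varphi(1+Y)\,(1+\rr^{i+1}).
\]
It follows by induction that $D=D_0E$.

Let $z\in D\setminus D_0$. Write $z=z_0(1+X)$ with $z_0\in D_0$, $X\in\rr^i$ and $i$ as large as possible. Then $X$ is not fixed by $\gamma$ modulo $\rr^{i+1}$. Hence $(1-\gamma)^2X\notin\rr^{i+1}$, and $\varphi^2(z)\ne1$. This shows that $D_0\cap E=\{1\}$.

Thus $(z_0,zD_0)\mapsto z_0\varphi(z)$ is a continuous isomorphism $D_0\times(D/D_0)\to D$. By Fact \ref{f:lc} it is a homeomorphism, so $E$ is closed. The map $\varphi|_E$ is bijective, and by the same fact it is a topological automorphism. As $\|c-1\|<1$, the compact open subgroup $K$ is invariant under $\gamma$, and hence under $\varphi$.

Finally, $E$ is abelian of exponent dividing $q$, and $c^{p^j}\to1$. So each element of the discrete group $E/K$ lies in a finite $\gamma$-invariant $p$-group on which $\gamma$ has $p$-power order. On such a group, $1-\gamma$ is nilpotent.
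\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pos}]
Since $c\notin B(P)$, there is a null net $(y_\alpha)$ in $P$ such that the null net $x_\alpha=[y_\alpha,c]$ tends to $\infty$. By Lemma \ref{l:uz} and \eqref{e:comm}, we can write
\[
x_\alpha=u_\alpha w_\alpha,\qquad u_\alpha\to1\text{ in }B^\times,\quad w_\alpha\in E.
\]
These two factors need not belong to $G$, and we have to correct them.

Below, $\varphi$ is regarded as an automorphism of $E$. Put
\[
M_0=\{a\in E:\varphi^{-j}(a)\in G\text{ for all }j\ge0\}.
\]
This is a closed subgroup of $G\cap E$ with $\varphi(M_0)=M_0$. Let $m_\alpha$ be the least $m\ge0$ such that $\varphi^m(w_\alpha)\in KM_0$. We claim that $m_\alpha$ is eventually bounded.

If not, then $m_\alpha\to\infty$ along a subnet. Write $\varphi^{m_\alpha-1}(w_\alpha)=a_\alpha d_\alpha$, where $d_\alpha\in M_0$ and $a_\alpha$ lies in the compact set $\varphi^{-1}(K)\setminus KM_0$. We may assume that $a_\alpha\to a\notin KM_0$.

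Let $\Theta(g)=[g,c]$. Note that $\|\Theta(u)-1\|\le\|u-1\|$ whenever $\|u-1\|<1$. Fix $j\ge0$. For $m=m_\alpha-1-j$, identity \eqref{e:comm} gives
\[
G\ni\Theta^m(x_\alpha)=\Theta^m(u_\alpha)\,\varphi^{-j}(a_\alpha)\,\varphi^{-j}(d_\alpha).
\]
The last factor belongs to $G$, and the first tends to $1$. Since $G$ is closed, $\varphi^{-j}(a)\in G$. As $j$ is arbitrary, $a\in M_0$. This contradiction proves the claim.

Consequently, $w_\alpha=b_\alpha d'_\alpha$, where $d'_\alpha\in M_0$ and $b_\alpha$ eventually stays in a compact subset of $E$. Pass to a subnet with $b_\alpha\to b\in E$. The elements $u_\alpha b_\alpha=x_\alpha(d'_\alpha)^{-1}$ belong to $G$ and converge to $b$. So $b\in G$, and
\[
bd'_\alpha=b(u_\alpha b_\alpha)^{-1}x_\alpha
\]
is a null net tending to $\infty$. It lies in $G\cap(1+\rr)$, which is a closed abelian normal subgroup consisting of unipotent matrices.
\end{proof}

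This completes the proof of Theorem \ref{t:main}.

\subsection{The second condition is needed}

\begin{example}\label{ex:thin}
Let $\F=\F_p((t))$, with valuation $\nu$. Let $L$ be an infinite compact subgroup of $\F^\times$, and let
\[
G=\F\rtimes L=\left\{\begin{pmatrix}a&b\\0&1\end{pmatrix}:a\in L,\ b\in\F\right\}.
\]
Conjugating $(0,a)$ by $(b,a')$ gives $((1-a)b,a)$. As $L$ is compact and non-discrete, $G$ has proper conjugation.

Let $S_r$ be the set of valuations of non-zero sums of at most $r$ elements of $\pm L$. The unipotent elements of $G$ form the subgroup $\F$. By Theorems \ref{t:main}(2) and \ref{t:markov},
\begin{center}
\emph{$G$ is minimal if and only if some $S_r$ has bounded gaps in $\N$.}
\end{center}
For $L=1+t\F_p[[t]]$, this holds with $r=2$.

Now take $L=\{(1+t)^s:s\in\Z_p\}$. We show, by induction on $\nu(\lambda)$, that if $\lambda\ne0$ is a sum of at most $r$ elements of $\pm L$, then $\nu(\lambda)$ has at most $\log_2r$ non-zero digits in base $p$. The case $\nu(\lambda)=0$ is clear.

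Group the terms according to $s$ modulo $p$:
\[
\lambda=\sum_{j=0}^{p-1}(1+t)^j\lambda_j^p.
\]
The $\lambda_j$ are sums of the same kind, with at most $r$ terms altogether. Let $e=\min_j\nu(\lambda_j)$, and let $\beta_j$ be the coefficient of $t^e$ in $\lambda_j$. Then
\[
\lambda\equiv t^{pe}\sum_{j=0}^{p-1}\beta_j(1+t)^j\pmod{t^{pe+p}}.
\]
The sum on the right is a non-zero polynomial of degree less than $p$. So $\nu(\lambda)=pe+d$ with $0\le d<p$. If $d=0$, apply the induction hypothesis to any $\lambda_j$ of valuation $e$. If $d>0$, then at least two of the $\beta_j$ are non-zero. Hence some $\lambda_j$ of valuation $e$ has at most $r/2$ terms, and we apply the induction hypothesis to it.

Every $S_r$ therefore has arbitrarily long gaps, and $G$ is not minimal.
\end{example}

\section{Total minimality in characteristic zero}

Here $k$ is $\R$ or $\Q_p$. For an isotropic adjoint $k$-simple group $\mathbf S$, let $\mathbf S(k)^+$ be the subgroup generated by the unipotent elements of $\mathbf S(k)$. We need the following theorems of Tits, Borel--Tits, Bruhat--Tits--Rousseau and Tits--Prasad.

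\begin{fact}[{\cite[Chapter I, \S\S1.5, 2.3]{Ma}, \cite{Pr}}]\label{f:simple}
Let $\mathbf S$ be an adjoint $k$-simple group. If it is anisotropic, then $\mathbf S(k)$ is compact. If it is isotropic, then $\mathbf S(k)^+$ is a simple open subgroup of finite index. In this case $\mathbf S(k)^+$ is contained in every non-compact open subgroup of $\mathbf S(k)$, and in every non-trivial subgroup of $\mathbf S(k)$ which it normalizes.
\end{fact}

\begin{theorem}\label{t:total}
Let $G$ be a closed subgroup of $\GL(n,k)$, with Zariski closure $\mathbf H$. The following conditions are equivalent:
\begin{enumerate}
\item $G$ is totally minimal;
\item for every normal $k$-subgroup $\mathbf Y$ of $\mathbf H$, the adjoint representation of $G/(G\cap\mathbf Y)$ has compact kernel;
\item $G$ has a finite series of closed normal subgroups in which every factor is
\begin{enumerate}
\item compact, or
\item a finite direct product of groups $\mathbf S(k)^+$ as above, or
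\item a finite-dimensional $k$-vector space on which $G$ acts irreducibly, with a kernel that is not open.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$: The minimal group $G/(G\cap\mathbf Y)$ has a continuous injective homomorphism into the matrix group $(\mathbf H/\mathbf Y)(k)$. This map is a topological embedding. Its image is locally compact, and hence closed. Apply Theorem \ref{t:main}(1).

\smallskip
$(2)\Rightarrow(3)$: Let $\mathbf H_1$ be the smallest $k$-subgroup whose Lie algebra contains $\g$. It is connected and normal in $\mathbf H$. The group $G/(G\cap\mathbf H_1)$ is discrete, so by (2) it is finite.

Put $\mathbf D=[\mathbf H_1,\mathbf H_1]$. The group $G/(G\cap\mathbf D)$ has an open abelian subgroup of finite index, so by (2) it is compact. The Lie algebra of $\mathbf D(k)$ is $[\g,\g]$, by \cite[7.8, 7.9]{Bo}. Hence $G\cap\mathbf D$ is open in $\mathbf D(k)$. Recall also that a surjective homomorphism of $k$-groups is open on $k$-points.

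The radical $\mathbf R$ of the derived group $\mathbf D$ is unipotent. Let $\mathbf Y$ be the preimage in $\mathbf D$ of the center of $\mathbf D/\mathbf R$. Then $(G\cap\mathbf Y)/(G\cap\mathbf R)$ is finite, and $\mathbf D/\mathbf Y=\prod_i\mathbf S_i$ with adjoint $k$-simple factors. The group $O=(G\cap\mathbf D)/(G\cap\mathbf Y)$ is an open subgroup of $\prod_i\mathbf S_i(k)$.

Let $I$ be the set of indices for which the projection $O_i$ of $O$ is not compact. For $i\in I$, Fact \ref{f:simple} gives $O_i\supseteq\mathbf S_i(k)^+$. Since $O_i$ normalizes the non-trivial group $O\cap\mathbf S_i(k)$, we also get $O\supseteq\mathbf S_i(k)^+$. Thus $\prod_{i\in I}\mathbf S_i(k)^+$ is a $G$-invariant subgroup of $O$ of type (b), with compact quotient.

Refine the lower central series of $\mathbf R$ to a series $(\mathbf R_j)$ of normal $k$-subgroups of $\mathbf H$ such that each $E_j=(\mathbf R_j/\mathbf R_{j+1})(k)$ is an irreducible $G$-module. The group $M_j=(G\cap\mathbf R_j)/(G\cap\mathbf R_{j+1})$ is an open invariant subgroup of $E_j$.

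If $M_j\ne E_j$, then $k=\Q_p$, and by irreducibility $M_j$ contains no line. A closed subgroup of $\Q_p^d$ without lines is compact, so $M_j$ has type (a). If $M_j=E_j$, then it has type (c). Indeed, otherwise it would lie in the kernel of the adjoint representation of $G/(G\cap\mathbf R_{j+1})$, contrary to (2).

\smallskip
$(3)\Rightarrow(1)$: We show that if a $\sigma$-compact Lie group $G$ over $k$ has such a series, then $f(G)$ is locally compact for every continuous homomorphism $f$ into a topological group. By Fact \ref{f:lc}, this implies total minimality.

Let $M$ be the lowest non-trivial term. It suffices to prove that $f(M)$ is locally compact. Indeed, $f(M)$ is then closed in $f(G)$, and $f(G)/f(M)$ is a continuous image of $G/M$. So we can use induction on the length of the series, and Fact \ref{f:lc}.

Type (a) is clear. Each group $\mathbf S(k)^+$ is simple, and it is minimal by Theorem \ref{t:main}(1), since its adjoint representation is a closed embedding. So its continuous images are locally compact. The same extension argument then settles type (b).

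Let $M$ have type (c), with $f(M)\ne\{1\}$. The subspace annihilated by $\g$ is invariant and proper, so it is zero. By irreducibility, $\Lambda=M\cap\ker f$ contains no line. If $k=\Q_p$, then $\Lambda$ is compact. If $k=\R$, then $\Lambda$ is discrete, hence fixed by the identity component of $G$, and hence zero.

Suppose that $m_\alpha\to\infty$ in $M$ and $f(m_\alpha)\to1$. Along a subnet, $\|Xm_\alpha\|\to\infty$ for some $X\in\g$. For small $t\in k$ and all $m\in M$,
\[
\tfrac12|t|\,\|Xm\|\le\|(e^{tX}-1)m\|\le2|t|\,\|Xm\|.
\]
So there are $t_\alpha\to0$ such that the elements $[\exp(t_\alpha X),m_\alpha]=(e^{t_\alpha X}-1)m_\alpha$ stay in a compact set disjoint from $\Lambda$. Their images under $f$ tend to $1$, which is impossible. Therefore $M\cap f^{-1}(W)$ is relatively compact for some identity neighborhood $W$, and $f(M)$ is locally compact.
\end{proof}

In positive characteristic, Theorem \ref{t:markov} applies to every quotient, but we have no structural description like (3).

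\begin{question}
Which closed subgroups of $\GL(n,\F)$ are totally minimal when $\operatorname{char}\F>0$?
\end{question}

\section{Zariski dense subgroups and affine groups}\label{s:app}

\begin{corollary}
A closed completely reducible subgroup of $\GL(n,\F)$ is minimal if and only if it has proper conjugation.
\end{corollary}
\begin{proof}
By the theorems of Clifford and Kolchin, such a group has no non-trivial unipotent normal subgroup. Apply Theorem \ref{t:main}(2).
\end{proof}

\begin{corollary}
Let $\mathbf S$ be a connected absolutely almost simple group over $\F$. A closed Zariski dense subgroup $G$ of $\mathbf S(\F)$ is minimal if and only if it is not discrete.
\end{corollary}
\begin{proof}
Embed $\mathbf S$ in $\GL_n$, and form $A$ and $\rho$ over $\F$ itself. The first assertion of Lemma \ref{l:rho} holds without restricting scalars. If $G$ is discrete, then $\rho$ is trivial on the infinite group $G$, so it is not proper.

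Otherwise, $G\cap A$ is an infinite normal subgroup of $G$, so it is Zariski dense in $\mathbf S$. Then $\rho$ is the restriction of an algebraic representation of $\mathbf S$ with finite kernel. This is a finite morphism, so it is proper on $\F$-points. By Zariski density, $G$ has no non-trivial unipotent normal subgroup. Apply Theorem \ref{t:main}(2).
\end{proof}

\begin{corollary}\label{c:aff}
Let $\operatorname{char}\F=0$, and let $G$ be closed in $\GL(n,\F)$.
\begin{enumerate}
\item If $G$ is minimal, then so is every open subgroup of $G$.
\item $\F^n\rtimes G$ is minimal if and only if no non-zero vector of $\F^n$ has an open stabilizer in $G$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) An open subgroup is closed and has the same Lie algebra. Apply Theorem \ref{t:main}(1).

(2) The vectors with open stabilizer form the subspace $W$ annihilated by $\g$. It lies in the kernel of the adjoint representation of $\F^n\rtimes G$. So minimality forces $W=0$.

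Conversely, let $W=0$, and let $\Ad(b,g)$ range over a compact set. Its restriction to $\F^n$ is $g$, so $g$ ranges over a relatively compact set. Then $\Ad(b,1)$ is bounded. It maps $X\in\g$ to $(-Xb,X)$, so $b$ is bounded as well. Thus the adjoint representation is proper.
\end{proof}

Corollary \ref{c:aff}(2) contains the minimality of $\R\rtimes\R_+$ \cite{DS} and of $\R^n\rtimes\GL(n,\R)$ \cite{RS}. It also shows that $\R^2\rtimes(\R_+\cdot\SL(2,\Z))$, which has infinitely many components, is minimal, while $\R^2\rtimes\SL(2,\Z)$ is not. Finally, $\Q_p\rtimes L$ is minimal for every infinite compact subgroup $L$ of $\Q_p^\times$, in contrast with Example \ref{ex:thin}.

\end{document}
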